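\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newcommand{\sus}[1]{\paragraph{#1.}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ltw}{\operatorname{ltw}}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}
\title{\large\bfseries Local tree-width, excluded minors, and shallow vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grohe showed that every graph without a $K_t$ minor has a tree-decomposition
in which each torso, once $\mu$ of its vertices are removed, has only minors of
local tree-width at most $\lambda r$. Here $\lambda$ and $\mu$ depend only on
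$t$. We prove that one can take $\lambda=O(t^2)$ with $\mu$ polynomial in $t$.
This value of $\lambda$ is optimal up to a constant factor, however large $\mu$
is allowed to be.

The result follows from a version of the Robertson--Seymour structure theorem
in which all vortices have width $O(t)$. More precisely, the Euler genus $g$ and
the widths $k_i$ satisfy $(g+1)\max_ik_i^2+\sum_ik_i^2=O(t^2)$.
\end{abstract}

\section{Introduction}
A graph of large tree-width may still be tree-like at small scales. This is
measured by its \emph{local tree-width}: $\ltw^G(r)$ is the largest tree-width
of a subgraph of $G$ induced by a ball of radius $r$. On planar graphs this
function grows linearly, which is the reason behind Baker's approximation
schemes \cite{baker}. Eppstein \cite{epp} proved that a minor closed class has
bounded local tree-width exactly when it misses an apex graph, and Demaine and
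Hajiaghayi \cite{dh} showed that the growth is then linear.

Let $\LL(\lambda)$ consist of the graphs all of whose minors $H$ satisfy
$\ltw^H(r)\le\lambda r$ for all $r$. Let $\LL(\lambda,\mu)$ consist of the
graphs that belong to $\LL(\lambda)$ after at most $\mu$ vertices are deleted.
Grohe \cite{grohe} proved that for every $t$ there are $\lambda$ and $\mu$ such
that every $K_t$-free graph, that is, every graph without a $K_t$ minor, has a
tree-decomposition over $\LL(\lambda,\mu)$. He used this to extend Baker's
method to such graphs.

His proof rests on the structure theorem of Robertson and Seymour \cite{gm16}
and gives no bounds. Kawarabayashi, Thomas, and Wollan \cite{ktw} made the
structure theorem explicit, and Gorsky, Seweryn, and Wiederrecht \cite{gsw} made
it polynomial. Their vortices have depth $O(t^{112})$ in the local form of the
theorem, and the global form has $O(t^{2300})$ apex vertices. Thus $\lambda$ and
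$\mu$ can be taken to be polynomials, both of degree more than $100$. In a
related direction, a graph of radius $r$ that excludes a $t$-vertex apex graph
has tree-width $O(t^4r+t^{2304})$ \cite{rats,hw}. A bound with a small slope and
a large additive term does not give a small $\lambda$, because $\lambda$ must
also serve for $r=1$.

Our main result, Theorem~\ref{theo:main}, determines the order of $\lambda$:
\emph{every $K_t$-free graph has a tree-decomposition over
$\LL(O(t^2),t^{O(1)})$, and $\lambda=\Omega(t^2)$ is necessary for every $\mu$.}

We obtain it from a sharper structure theorem, Theorem~\ref{theo:structure}.
After polynomially many vertices are deleted, each torso is almost embeddable in
a surface of Euler genus $g$, with vortices of widths $k_1,\ldots,k_p$, where
\begin{equation}\label{eq:main}
(g+1)k^2+\sum_{i=1}^pk_i^2=O(t^2),\qquad k:=\max\{1,k_1,\ldots,k_p\}.
\end{equation}
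For $p\ge1$ vortices of equal width, this says that $k\sqrt{g+p}=O(t)$. Joret and
Wood \cite{jw} showed that the largest clique minor in such graphs has order
$\Theta(k\sqrt{g+p})$. So, up to a constant factor, \eqref{eq:main} allows only
those parameters that by themselves exclude $K_t$.

The proof starts from \cite{gsw} and improves the vortices one at a time. We look
for a configuration, called a twist, that permutes $k$ parallel paths. If a
vortex has few independent twists, we destroy them by deleting vertices and then
redraw the vortex with width $O(k)$. If it has many, it can make $\Omega(k)$
paths cross $\Omega(k)$ others, and each handle of the surface lets us use it
once more. About $t^2$ crossings yield a $K_t$ minor.

Several ideas come from earlier work. Twists are a one-sided variant of the
crooked transactions of \cite{gm9}, and Lemma~\ref{lem:exchange} is modelled on
the rerouting of crooked transactions in \cite{ktw}. Packing or hitting
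configurations along a vortex is the strategy of Thilikos and Wiederrecht
\cite{kill}. Lemma~\ref{lem:route} is a polynomial routing statement in the
spirit of \cite{gm7}; see \cite{ghr} for the use of untangling in this context
and \cite{gsw} for an unrooted polynomial version.

We do not optimize $\mu$. Our polynomial has higher degree than that of
\cite{gsw}, and whether $\lambda$ and $\mu$ can be small simultaneously remains
open.

Section~\ref{sec:prel} contains definitions and two topological tools.
Section~\ref{sec:ltw} bounds the local tree-width of almost embeddable graphs and
proves the lower bound. Twists are introduced in Section~\ref{sec:twist} and used
in Section~\ref{sec:shallow} to make vortices shallow. The decomposition theorems
follow in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prel}
Graphs are finite. The vertex set of $G$ is $V^G$, and $G\setminus X$ is the
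result of deleting $X$. The set of neighbors of $D$ outside $D$ is $N(D)$. Unless
stated otherwise, surfaces are compact, connected, and without boundary.
\emph{Genus} means Euler genus. All drawings and curves are piecewise linear. We
assume $t\ge5$ throughout.

\sus{Torsos}
The torso of a tree-decomposition at a node is the graph induced by its block,
with the intersection with each neighboring block made a clique. The
decomposition is \emph{over} a class if all its torsos lie in that class.

For $X\subseteq V^G$, let $[X]^G$ be the graph on $X$ in which two vertices are
adjacent if $G$ has a path between them with no inner vertex in $X$. If
$Y\subseteq X$, then forming $[Y]$ in $[X]^G$ gives $[Y]^G$. We call $[X]^G$ a
\emph{reduction} of $G$ if every component of $G\setminus X$ has at most three
neighbors.

\begin{lem}\label{lem:reduction}
A triangle-free minor of a reduction of $G$ is a minor of $G$.
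\end{lem}
\begin{proof}
Take a model consisting of disjoint trees and one edge for each edge of the
minor. It contains no triangle. Charge each of its edges that is not in $G$ to a
component $D$ of $G\setminus X$ adjacent to both ends. At most two edges are
charged to $D$, and they have a common end. Add $D$ to the branch set of that
end.
\end{proof}

\sus{Near-embeddings}
A \emph{society} $(J,\Omega)$ is a graph $J$ with a linearly ordered set $\Omega$
of vertices, its \emph{terminals}. It has \emph{depth} at most $K$ if every
initial segment of $\Omega$ can be separated from the other terminals by deleting
at most $K$ vertices, which may be terminals. It has \emph{width} at most $k$ if
$\Omega=\{x_1<\ldots<x_m\}$ and $J$ has a path decomposition $(B_1,\ldots,B_m)$
with $x_j\in B_j$ and $|B_j|\le k$.

\begin{defn}
A \emph{near-embedding} of $G$ in a surface $\Sigma$ consists of the following.
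\begin{enumerate}
\item Subgraphs with $G=G_0\cup\ldots\cup G_p$, where $G_1,\ldots,G_p$ are
pairwise disjoint, and a linear order on each $\Omega_i:=V^{G_0}\cap V^{G_i}$.
The societies $(G_i,\Omega_i)$ are the \emph{vortices}.
\item An embedding in $\Sigma$ of the graph $G_0^+$ obtained from $G_0$ by adding
\emph{poles} $z_1,\ldots,z_p$, with a \emph{spoke} from $z_i$ to each vertex of
$\Omega_i$. The spokes must leave $z_i$ in the order of $\Omega_i$.
\end{enumerate}
Its depth is the largest depth of a vortex. A graph is
\emph{$(g;k_1,\ldots,k_p)$-almost embeddable} if it is a subgraph of a graph with
a near-embedding of genus at most $g$ whose $i$th vortex has width at most $k_i$.
\end{defn}

\sus{Curves}
A curve is \emph{normal} if it meets the drawn graph only in vertices. For a
near-embedding the drawn graph is $G_0^+$, so poles count as vertices and spokes
may not be crossed. For an arc $\gamma$, let $\|\gamma\|$ be the number of
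vertices in its interior.

\begin{theo}[Robertson and Seymour \cite{gm6}]\label{theo:disc}
Let a graph be drawn in a closed disc, meeting the boundary only in vertices. Let
$\mathcal Z$ be a non-crossing partition of the boundary vertices. Suppose that
for every normal arc $\gamma$ that meets the boundary exactly in its two ends, the
number of classes meeting both closed boundary arcs between these ends is at most
the number of vertices on $\gamma$. Then there are disjoint connected subgraphs,
one containing each class of $\mathcal Z$.
\end{theo}

\begin{theo}[Matou\v sek, Sedgwick, Tancer, and Wagner \cite{mstw}]\label{theo:untangle}
Given two systems of disjoint arcs on a surface with boundary, with $m$ arcs in
total and all ends on the boundary, there is a homeomorphism fixing the boundary
pointwise that maps the second system to one crossing the first $O(m^4)$ times.
The implied constant is absolute.
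\end{theo}

\section{Local tree-width}\label{sec:ltw}
The next proposition is a quantitative form of the corresponding result in
\cite{grohe}, from which we also take the poles.

\begin{prop}\label{prop:ltw}
Every $(g;k_1,\ldots,k_p)$-almost embeddable graph belongs to $\LL(\lambda)$ for
$\lambda=(2g+3)(k+2)+2\sum_ik_i$, where $k=\max\{1,k_1,\ldots,k_p\}$.
\end{prop}
\begin{proof}
Let $H$ be a minor of radius at most $r$, where $r\ge1$. It suffices to show that
$\tw(H)\le\lambda r$. Fix a model of $H$, and discard the vortices that miss all
branch sets. Let $F$ be the subgraph of $G_0^+$ induced by the remaining poles,
their neighbors (the \emph{rim} vertices), and the vertices of $G_0$ in branch
sets. Join consecutive rim vertices of each vortex by an edge drawn along their
spokes.

Call an edge of $F$ \emph{free} if it is a spoke or has both ends in one branch
set. The components formed by the free edges are \emph{clusters}. For each branch
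set, its vertices in $G_0$ and the poles of the vortices it meets lie in one
cluster. Adjacent branch sets thus give equal or adjacent clusters, and every
cluster arises from a branch set. Choose in each cluster a spanning tree
containing its spokes. Connect these trees by breadth-first search from the
cluster of a center of $H$. This gives a rooted spanning tree of $F$ that contains
all spokes and has at most $r$ non-free edges on each root path.

The graph $F$ has a tree-decomposition in which each block is covered by $2g+3$
root paths. This is the tree--cotree construction of \cite[Theorem~12]{dmw}, which
works for any rooted spanning tree. Replace each rim vertex $x_j$ in a block by
the block $B_j$ of its vortex, and then pass to the branch sets met. Since
consecutive rim vertices are adjacent, we obtain a tree-decomposition of $H$.

Consider a union $U$ of $2g+3$ root paths, and let $c_i$ be the number of children
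of $z_i$ in $U$. Then $U$ has at most $1+c_i$ rim vertices of the $i$th vortex, and
$\sum_i\max\{c_i-1,0\}\le2g+2$. So the rim vertices of $U$ account for at most
$2\sum_ik_i+(2g+2)k$ branch sets. Any other branch set meeting $U$ contains the
root or the lower end of a non-free edge of $U$. There are at most $(2g+3)(r+1)$
of these. The total is at most $\lambda r$.
\end{proof}

\begin{prop}\label{prop:lower}
If all $K_t$-free graphs have a tree-decomposition over $\LL(\lambda,\mu)$, then
$\lambda=\Omega(t^2)$, with a constant independent of $\mu$.
\end{prop}
\begin{proof}
By \cite[Section~6]{grohe}, a graph $G$ with such a decomposition has tree-width at
most $3\sqrt{\lambda|G|}+\mu$. There are arbitrarily large graphs $G$ of genus at
most $g$ and tree-width $\Omega(\sqrt{(g+1)|G|})$ \cite{ght}. They are $K_t$-free
if $g<(t-3)(t-4)/6$. Let $|G|$ tend to infinity.
\end{proof}

\section{Twists}\label{sec:twist}
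\begin{defn}
Let $k\ge2$. A \emph{$k$-twist} in a society is a set of $k$ disjoint paths whose
ends are terminals $a_k<\ldots<a_1<b_1<\ldots<b_k$, such that each path joins a
\emph{left end} $a_i$ to a \emph{right end} $b_j$, and $a_1$ and $b_1$ lie on
different paths.
\end{defn}

Reversing the order of the terminals preserves twists. By keeping the paths at
$a_1$ and $b_1$ and some of the others, we get a $q$-twist for every
$2\le q\le k$. We also note:
\begin{itemize}
\item[$(*)$] Between the ends of any path of a twist lies an end of another path.
\end{itemize}
Hence a graph drawn in a disc, with its terminals in order on the boundary, has no
twist.

\begin{lem}\label{lem:exchange}
Let $\QQ$ be a $k$-twist, and let $c$ be a terminal that is not one of its ends.
Let $P$ be a path from $c$ to an inner vertex $x$ of some $Q\in\QQ$, otherwise
disjoint from $\QQ$. Then replacing a suitable one of the two halves of $Q$ at $x$
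by $P$ gives a $k$-twist.
\end{lem}
\begin{proof}
By symmetry assume $c<b_1$. Suppose first that $c>a_1$. If $b_1$ is an end of $Q$,
replace the right half, and otherwise the left half. Now suppose that $c<a_1$. If
$a_1$ is not an end of $Q$, or if $c>a_2$, replace the left half. In the remaining
case replace the right half. The new path then has left end $c$ and right end
$a_1$. The last left end is $a_2$, the first right end is $a_1$, and they lie on
different paths.
\end{proof}

Regard the order of the terminals as cyclic for the moment. A \emph{transaction}
is a set of disjoint paths between two disjoint intervals of terminals, with no
inner vertex a terminal. It is \emph{crooked} if no path has its two ends
consecutive in the cyclic order of all ends. We use the following theorem of
Robertson and Seymour \cite{gm9}, in the form given in \cite{ktw}.

\begin{theo}\label{theo:crooked}
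Let $q\ge4$. If $(J,\Omega)$ has no crooked transaction with $q$ paths, then some
reduction of $J$ containing $\Omega$ has a near-embedding in a closed disc, with
$\Omega$ in order on the boundary, and with at most one vortex, of depth at most
$6q$.
\end{theo}

\begin{cor}\label{cor:notwist}
If $(J,\Omega)$ has no $k$-twist, then for some $X\supseteq\Omega$ the graph
$[X]^J$ has a near-embedding in a closed disc, with $\Omega$ in order on the
boundary, and with at most one vortex, of width at most $24k+1$.
\end{cor}
\begin{proof}
Suppose there is a crooked transaction with $2k$ paths. One of its two intervals,
say $Y$, is an interval of the linear order. By symmetry, at least $k$ paths start
before $Y$; let $\QQ$ be the set of these paths. Let $a$ be the last end before
$Y$ and $y$ the first end in $Y$. By crookedness they lie on different paths. If
the path at $y$ is in $\QQ$, then $\QQ$ is a twist. Otherwise that path ends after
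$Y$, and adding it to $\QQ$ gives a twist whose last left end is $y$. Both cases
are impossible.

So Theorem~\ref{theo:crooked} gives a vortex of depth at most $12k$, with terminals
$x_1<\ldots<x_m$. It has a path decomposition $(X_1,\ldots,X_m)$ with $x_j\in X_j$
and $|X_j\cap X_{j+1}|\le12k$ \cite[Section~12]{ktw}. Keep from $X_j$ only
$B_j:=\{x_j\}\cup(X_j\cap X_{j-1})\cup(X_j\cap X_{j+1})$. Each component of the
removed part has all its neighbors in a single $B_j$.
\end{proof}

\section{Shallow vortices}\label{sec:shallow}
Let $T$ be the power of two with $t\le T<2t$. The graph $K_{T,T}$ is triangle-free
and has a $K_t$ minor. An \emph{$m$-nest} in a near-embedding is a sequence of
closed discs $O_1\subset\ldots\subset O_m$ that contain no pole and are bounded by
disjoint cycles of $G_0$. This section proves the following.

\begin{prop}\label{prop:shallow}
There is a polynomial $a=a(t,K)$ with the following property. Let $G$ have no
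$K_{T,T}$ minor. Suppose $G$ has a near-embedding of genus at most $t^2$ and depth
at most $K$, with at most $t^2$ vortices and an $a$-nest. Then there are disjoint
sets $S,B\subseteq V^G$ such that $|S|\le a$, every vertex drawn in $O_1$ lies in
$B$, and $[B]^{G\setminus S}$ is almost embeddable with parameters satisfying
\eqref{eq:main}.
\end{prop}

With a sufficiently large absolute constant $c$, we put
\begin{gather*}
b=6t^2,\qquad n=ct^{20},\qquad s=10bn,\qquad R=10bs,\qquad N=100bs,\\
\ell=N(2s+2K)+s,\qquad a=9t^2N\ell.
\end{gather*}
A curve is \emph{short} if it is normal and contains at most $R$ vertices.

\sus{Removing short curves}
\begin{lem}\label{lem:short}
By deleting at most $3t^2(R+2K)$ vertices and discarding components, we can obtain
a near-embedding of depth at most $K$ with $2g+p\le3t^2$, in which $O_1$ and its
content are unchanged and the following hold.
\begin{enumerate}
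\item No short arc joins a pole to another pole or to $O_1$.
\item Every short simple closed curve bounds a disc, its \emph{inside}, with no
pole in its interior. If every point of the curve is joined to a pole by a short
arc, the inside is disjoint from $O_1$.
\end{enumerate}
\end{lem}
\begin{proof}
We repeat the steps below, maintaining an $m$-nest; initially $m=a$. A short curve
that meets $O':=O_{m-R-1}$ lies in $O_m$. In particular, no short curve through a
pole meets $O'$.

Suppose a short arc joins two poles and has no pole in its interior. Delete its
inner vertices. In each of the two vortices, delete $K$ vertices that split it at
the place where the arc enters the pole. Then contract the arc, merging the poles.
The new vortex is a disjoint union of societies of depth at most $K$, placed one
after another. So it has depth at most $K$.

If there is no such arc, suppose that some short simple closed curve is disjoint
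from $O'$ and does not bound a disc whose interior avoids $O_1$ and the poles.
Delete its vertices other than a pole. If it passes through a pole, delete $2K$
vertices that split the vortex at the two places where the curve enters the pole.
Cut the surface along the curve and cap the new boundary, so that this pole splits
into two. Keep the component containing $O_1$. If the curve is non-separating, then
$g$ decreases and $p$ increases by at most one. Otherwise neither increases, and we
lose genus or a pole.

Each step decreases $2g+p$, deletes at most $R+2K$ vertices, and leaves $O'$
intact. We then replace $m$ by $m-R-1$. There are at most $3t^2$ steps, so $m>R+1$
throughout. When no step applies, (1) and (2) hold; a curve that meets $O'$ has its
inside in $O_m$.
\end{proof}

From now on $G$, $\Sigma$, $g$, and $p$ refer to this near-embedding.

\sus{Collars}
Fix a pole $z$, and let $\Omega$ be the set of terminals of its vortex. The
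\emph{level} of a vertex $v$ is the least number of vertices other than $z$ on a
normal arc from $z$ to $v$.

\begin{lem}\label{lem:collar}
There are closed discs $D_1\subset\ldots\subset D_s$ around $z$, where $D_j$ is
bounded by a cycle $C_j$ of $G_0$ whose vertices have level $j$. The discs $D_s$ of
different poles are disjoint from each other and from $O_1$.
\end{lem}
\begin{proof}
Delete the vertices of level less than $j$ from $G_0^+$, and let $U_j$ be the face
containing the point $z$. Its boundary vertices have level $j$, and
$\overline{U_j}\subseteq U_{j+1}$. Let $\Sigma^-$ be $\Sigma$ without $O_1$ and the
other poles.

A loop in $U_{s+1}$ can be made normal within $U_{s+1}$. It is then homotopic to a
product of loops at $z$, each consisting of two shortest normal arcs and a curve in
one face. These have at most $2s+1$ vertices, so by Lemma~\ref{lem:short} they are
null-homotopic in $\Sigma^-$. Take a compact connected subsurface of $U_{s+1}$ that
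contains $\overline{U_s}$. Each of its boundary curves bounds a disc in
$\Sigma^-$. Since $\Sigma^-$ is not a closed surface, one of these discs contains
the subsurface. Within this disc, $U_j$ is a bounded face of a plane graph, for
$j\le s$. So its boundary contains a cycle $C_j$ enclosing it.

The disc $D_s$ lies in $\Sigma^-$. By Lemma~\ref{lem:short}(1), its boundary avoids
the sets $U_{s+1}$ of the other poles. This gives the disjointness.
\end{proof}

We call $D_s$ the \emph{collar} of $z$. Let $J$ be the union of the vortex at $z$
and the part of $G_0$ drawn in the collar. For $v\in C_s$, fix a shortest normal
arc $\gamma_v$ from $v$ to $z$. It has exactly one vertex on each $C_j$, and no
other vertex except $z$.

For a subpath $I$ of $C_s$ with ends $v,w$, there is a set $S_I$ of at most $2s+2K$
vertices that separates $I$ from the rest of $C_s$ in $J$. Indeed, take the
vertices of $\gamma_v$ and $\gamma_w$ other than $z$. They suffice if the two arcs
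meet outside $z$. Otherwise the arcs cut the collar in two, and we add $2K$
vertices that split the vortex accordingly.

We call $I$ \emph{$k$-rich} if, after deleting any $\ell$ or fewer vertices, $J$
still has a $k$-twist with respect to the terminals on $I$, in their order along
$I$. The collar is $k$-rich if $C_s$ has $N$ disjoint $k$-rich subpaths.

\begin{lem}\label{lem:poor}
Order $C_s$ linearly by omitting one edge. If the collar is not $k$-rich, then
there is a set $S$ of at most $2N\ell$ vertices such that
$(J\setminus S,V^{C_s}\setminus S)$ has no $k$-twist.
\end{lem}
\begin{proof}
Greedily partition $V^{C_s}$ into at most $N$ subpaths $I$, none of which is
$k$-rich without its last vertex. For each $I$, delete $S_I$, which contains the
ends of $I$, and $\ell$ vertices witnessing this. Each path of a remaining twist
has both ends in one subpath. As all left ends precede all right ends, it is the
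same subpath for every path of the twist. So no $k$-twist remains.
\end{proof}

Now suppose that the collar is $k$-rich, where $k\le2T+1$. Extend the rich subpaths
to subpaths $I_1,\ldots,I_N$ covering $C_s$, consecutive ones sharing an end. Let
$S_0:=\bigcup_jS_{I_j}$, so that $|S_0|\le\ell-s$. The arcs $\gamma_v$ at the ends
of the $I_j$ meet only in $z$. Otherwise two of them would cut off a disc that
contains some $I_j$ but not $z$, and a twist of $I_j$ avoiding $S_0$ would be drawn
in this disc.

These arcs therefore divide the collar into $N$ closed \emph{sectors}. In a sector,
$C_j$ induces a path $P_j$, which runs from a vertex $L_j$ on one side to a vertex
$R_j$ on the other. Let $h:=2k+1$. The \emph{wedge} of the sector is the closed
disc bounded by $P_h$ and the parts of the two sides between $P_h$ and $z$.

\begin{lem}\label{lem:rich}
Each sector contains $s$ disjoint \emph{radial paths}, that is,
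$V^{C_s}$--$\Omega$ paths of $G_0$ that avoid its sides. For each sector, $J$ has a
$k$-twist with respect to the terminals $L_1<\ldots<L_h<R_h<\ldots<R_1$ whose
vertices in $G_0$ lie in the wedge. Twists of non-neighboring sectors are disjoint.
\end{lem}
\begin{proof}
Let $I$ be the subpath of $C_s$ in the sector. Place its inner vertices as
additional terminals between $L_h$ and $R_h$, so that all terminals lie in order on
the boundary of the sector.

Consider a twist whose vertices in $G_0$ lie in the sector. We claim that each of
its paths meets $\Omega$. If not, choose a path $Q$ missing $\Omega$ whose ends are
closest in the order. It is drawn in the sector. It cuts off the terminals between
its ends from $z$, and hence from $\Omega$. By $(*)$, another path starts at such a
terminal. That path misses $\Omega$ too and has closer ends, a contradiction.

A twist of $I$ that avoids $S_0$ has its vertices in $G_0$ in the sector, and one
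exists even after $s$ further deletions. So Menger's theorem gives the radial
paths.

Fix one such twist. In its union with $P_1,\ldots,P_h$, choose a $k$-twist $\QQ$
with the fewest edges outside these $h$ paths. Suppose some $P_j$ meets $\QQ$ but
contains none of its ends. Apply Lemma~\ref{lem:exchange} to the segment of $P_j$
from $L_j$ to its first vertex on $\QQ$. The discarded half joins $P_j$ to a vertex
outside $P_j$, so it has an edge outside $P_1,\ldots,P_h$. This contradicts the
choice of $\QQ$.

Hence $\QQ$ meets at most $2k$ of these paths, and misses some $P_j$. Every path of
$\QQ$ meets $\Omega$, and $\Omega\subseteq D_1$. So all vertices of $\QQ$ in $G_0$
lie between $P_j$ and $z$. In particular, no end of $\QQ$ is on $I$. Finally, the
twists we started from in different sectors lie in different components of
$J\setminus S_0$, which gives the disjointness.
\end{proof}

\sus{A shortest cut graph}
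Assume $p\ge1$. Consider graphs $\Gamma$ drawn with normal curves in $\Sigma$ that
contain all poles and have only open discs as faces. They exist: draw a thin lens
around each edge of $G_0^+$, and cut the rest of the surface into discs. Choose
$\Gamma$ containing as few vertices of $G_0^+$ as possible. By deleting edges we may
assume that it has a single face and that all its leaves are poles.

The \emph{nodes} of $\Gamma$ are the poles and the points of degree at least three.
The open arcs between nodes are its \emph{branches}. By Euler's formula there are at
most $3g+2p\le b$ branches. The word ``vertex'' continues to refer to $G_0^+$.

Let $\gamma$ be a normal arc whose ends, possibly equal, lie on $\Gamma$ and whose
interior avoids $\Gamma$. It splits the face of $\Gamma$ in two. Its ends split the
branches into at most $b+2$ open \emph{segments}.

\begin{lem}\label{lem:arc}
If $\|\gamma\|\le s$, then one of the two faces, say $f$, lies inside a closed
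normal curve with at most $(b+3)(\|\gamma\|+2)$ vertices. Every segment on the
boundary of $f$ has at most $\|\gamma\|$ vertices.
\end{lem}
\begin{proof}
A segment with different faces on its two sides can be exchanged for $\gamma$. By
minimality it has at most $\|\gamma\|$ vertices. These segments and $\gamma$ form a
graph with even degrees, so $\gamma$ lies on a cycle $C$ of this graph. It has at
most $(b+3)(\|\gamma\|+2)\le R$ vertices. Exactly one of the two faces lies inside
$C$; call it $f$.

Delete from $\Gamma\cup\gamma$ everything strictly inside $C$. The result contains
all poles, and its two faces are discs. By minimality, $\Gamma$ has at most
$\|\gamma\|$ vertices strictly inside $C$. Every segment on the boundary of $f$ lies
on $C$ or inside it.
\end{proof}

\begin{lem}\label{lem:clean}
In a rich collar, $\Gamma\setminus\{z\}$ meets at most $30bs$ sectors.
\end{lem}
\begin{proof}
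Mark the nodes of $\Gamma$ and its vertices of level at most $s$. Suppose a marked
vertex $y$ of a branch $e$ has $3s$ vertices of $e$ on either side. Follow a
shortest normal arc from $y$ to $z$.

Suppose this arc makes an excursion $\gamma$ off $\Gamma$, starting at a point of
$e$ with more than $s$ vertices of $e$ on either side. The first segment on the
boundary of the face $f$ of Lemma~\ref{lem:arc} has at most $\|\gamma\|\le s$
vertices. So $\gamma$ returns to $e$, skipping at most $\|\gamma\|$ of its vertices.
By induction, the arc meets $\Gamma$ only in $e$, within $s$ vertices of $y$. It
never reaches $z$, a contradiction.

There are thus at most $6bs+b+1$ marked points, and they cut $\Gamma$ into at most
$b(6s+1)$ open pieces. A marked point other than $z$ lies in at most two sectors. A
piece that meets a sector but no side stays in that sector. A piece that meets a
side does so in a face of $G_0^+$ whose vertices all have level at most $s$, so it
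stays in that face. It then crosses neither a radial path nor a spoke, and meets at
most two sectors. The bound follows.
\end{proof}

\sus{Routing}
For some of the poles, fix a $k\le2T+1$ for which the collar is $k$-rich. By
Lemma~\ref{lem:clean}, each such collar has $n$ triples of consecutive sectors, no
two sharing a sector, that meet $\Gamma$ only in the pole. From now on, ``wedge''
and ``twist'' refer to the middle sectors of these triples. The two outer sectors of
a triple are the \emph{buffers} of its wedge.

A pole together with its wedges, slightly thickened, is a disc that we call a
\emph{hole}. The ends of the twists appear on its boundary twist by twist, each in
its linear order. A \emph{pattern} is a forest with at most $200T^5$ edges drawn in
$\Sigma$, without regard to $G_0$. It must avoid the poles and wedges, except that
some of its leaves are ends of twists. Each component must have such a leaf.

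\begin{lem}\label{lem:route}
For every pattern there are disjoint connected subgraphs of $G_0$, one for each
component, containing the twist ends of that component and no other vertex of a
wedge.
\end{lem}
\begin{proof}
Call a branch \emph{long} if it has at least $7n$ vertices. Since $\Gamma$ has only
one face, none of its cycles bounds a disc. So by Lemma~\ref{lem:short}, the nodes
and the other branches form a forest with at most one pole in each component. By an
isotopy fixing the wedges, move the pattern off this forest and move its vertices
off $\Gamma$.

Remove thin neighborhoods of the forest, the wedges, and the vertices of the
pattern. Apply Theorem~\ref{theo:untangle} to the long branches and the edges of the
pattern, and put the neighborhoods back. The pattern now crosses $\Gamma$ only in
long branches, and only $O(t^{20})$ times. Slide the crossings along the branches
onto distinct vertices, called \emph{ports}, each having at least $3n$ vertices of
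its branch on either side.

Cut $\Sigma$ along $\Gamma$ and remove the wedges. We get a closed disc $\Delta$, in
which the edges of $G_0^+$ outside the wedges are drawn. Call the copies of the
ports and the twist ends of the pattern \emph{active}. As $c$ is large, there are at
most $n$ active vertices. The pieces of the pattern in $\Delta$ define a
non-crossing partition of them. Make every other boundary vertex a class of its own.
If Theorem~\ref{theo:disc} applies, then gluing its subgraphs at the ports proves
the lemma.

Let $\gamma$ be a normal arc across $\Delta$. The classes containing an end of
$\gamma$ are paid for by that end. So it suffices to show that one of the two open
boundary arcs between the ends has at most $\|\gamma\|$ active vertices. We may
assume $\|\gamma\|<n$.

\emph{Case 1: an end of $\gamma$ lies on a wedge $V$ and is not its pole $z$.}
All vertices of $\gamma$ have level less than $s$, and $\gamma$ misses a radial path
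in each buffer of $V$. These two paths, their spokes, and a subpath of $C_s$ bound a
disc $O$ that contains $V$ and lies in its triple. The arc $\gamma$ cannot leave
$O$. So both its ends lie on $V$, and with an arc of the boundary of $V$ it bounds a
disc $f\subseteq O$ outside $V$.

Let $x$ be an active vertex in the interior of that boundary arc. Follow the cycle
$C_j$ through $x$ away from $V$, across the buffer. This path starts in $f$, reaches
the boundary of $O$, and meets $V$ only in $x$. It therefore contains an inner vertex
of $\gamma$. The paths for different $x$ are disjoint, so there are at most
$\|\gamma\|$ such vertices $x$.

\emph{Case 2: both ends of $\gamma$ lie on $\Gamma$.}
Take the face $f$ of Lemma~\ref{lem:arc}. It lies inside a curve $C$ with fewer than
$s$ vertices. Suppose $f$ contains the interior of a wedge. Then $C$ passes through
its pole, so $C$ lies in the interior of the collar. So does the inside of $C$,
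because it avoids $O_1$. But then all $s$ radial paths of the sector of this wedge
meet $C$, which is impossible. Hence the boundary arc of $f$ has no twist end.

Suppose this open boundary arc contains a port. The segment containing the port has
at most $\|\gamma\|<n$ vertices, so it runs between the two ends of $\gamma$ within
one branch. The other two segments of that branch have at least $n$ vertices each,
so they are not on the boundary of $f$. The boundary arc is thus one side of the
middle segment, and it has at most $\|\gamma\|$ active vertices.
\end{proof}

\sus{Building a complete bipartite minor}
Let $m_i$ be the largest of the numbers $1,2,4,\ldots,T$ for which the collar of
$z_i$ is $(2m_i+1)$-rich. Let $m_i:=0$ if there is none.

\begin{lem}\label{lem:count}
We have $\sum_im_i^2<T^2$, and $\lfloor(g-1)/2\rfloor\,m_i^2<T^2$ for every $i$.
\end{lem}
\begin{proof}
We draw curves, called \emph{wires}, that may enter a twist at one end of a path and
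continue from its other end. Consider a bundle of at most $k$ parallel wires running
along a hole with $k$-twists. Number their positions starting from the hole.

At each twist we may let the bundle pass by, or send the wires in positions
$1,\ldots,q$ through a $q$-twist contained in it. In the latter case, the wire in
position $q$ enters at $a_1$, and the wire coming out of $b_1$ takes position $q$. So
the wire arriving in position $q$ leaves in a smaller position, and the wire leaving
in position $q$ arrived in a smaller one.

It follows that $q-1$ twists suffice to move any of the first $q$ wires to position
$1$. By the same argument read backwards, $q-1$ more suffice to move it on to position
$q$. Wires beyond position $q$ are not affected. Doing this for decreasing $q$
realizes any permutation with $k(k-1)$ twists. We spend one more twist at the start to
make every wire use a twist path. Thus $k^2$ twists suffice.

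Now let $k=2m+1$, and let the bundle consist of $m$ \emph{horizontal} and $m$
\emph{vertical} wires. Treat the pairs of a horizontal and a vertical wire in turn.
Branch a new wire, a \emph{rung}, off the horizontal one, permute until it lies next
to the vertical one, and attach it there. At the end, permute the $2m$ wires into any
desired order. We call this an \emph{$m$-switch}. It needs at most
$(m^2+1)k^2\le18m^4$ twists. The direction in which it runs along the hole is
irrelevant, since twists are symmetric.

Draw $T$ horizontal and $T$ vertical wires across a $T\times T$ square. We shall tile
the square by smaller squares. In a tile of side $m$, the $2m$ wires enter as one
bundle through the left and top sides, and we replace their crossings by an
$m$-switch.

Suppose that $\sum_im_i^2\ge T^2$. Since the nonzero $m_i$ are powers of two, some of
the squares of sides $m_i$ tile the big square; place them in order of decreasing
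size. Put the hole of $z_i$ in the corresponding tile and make the switch there.

Suppose instead that $\lfloor(g-1)/2\rfloor\,m_i^2\ge T^2$. Use $(T/m_i)^2$ tiles of
side $m_i$, put the hole of $z_i$ outside the big square, and attach a handle from
each tile to the outside. The bundle of a tile runs over its handle to its own stretch
of the hole, makes the switch, and returns alongside itself.

By the classification of surfaces, either drawing can be placed in $\Sigma$, with the
unused genus and poles elsewhere. It uses at most $18T^4\le n$ twists. Every wire and
every rung is interrupted by a twist path, so what is drawn is a forest. It has at most
$200T^5$ edges, and it is a pattern.

Take the subgraphs from Lemma~\ref{lem:route} and add the twist paths used. The $2T$
wires give disjoint connected subgraphs of $G$, and the rungs give connections between
all horizontal and all vertical ones. This is a $K_{T,T}$ minor, a contradiction.
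\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shallow}]
Apply Lemma~\ref{lem:short}. By Lemma~\ref{lem:count} we have $m_i<T$, so the collar of
$z_i$ is not $(4m_i+3)$-rich. In each collar, delete the set given by
Lemma~\ref{lem:poor}, and redraw what remains by Corollary~\ref{cor:notwist}. The new
vortex has width at most $k_i:=100(m_i+1)$.

Let $S$ consist of all deleted vertices. Then $|S|\le3t^2(R+2K)+6t^2N\ell\le a$. Let
$B$ consist of the vertices drawn outside the collars and the sets $X$ from
Corollary~\ref{cor:notwist}. It contains the vertices drawn in $O_1$, and
$[B]^{G\setminus S}$ is $(g;k_1,\ldots,k_p)$-almost embeddable. Lemma~\ref{lem:count}
gives $\sum_im_i^2<T^2$ and $(g+1)m_i^2<5T^2$. Together with $2g+p\le3t^2$, this
implies \eqref{eq:main}.
\end{proof}

\section{Graphs with excluded minors}\label{sec:main}
Let $W\subseteq V^G$. A vertex set is \emph{big} if it contains more than $2|W|/3$
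vertices of $W$. We call $W$ \emph{$\theta$-linked} if $G\setminus S$ has a big
component whenever $|S|\le\theta$. We need the local structure theorem in the following
form.

\begin{theo}[Gorsky, Seweryn, and Wiederrecht \cite{gsw}]\label{theo:gsw}
There are polynomials $K=K(t)$ and $\theta=\theta(t,r)\ge r$ with the following
property. Let $G$ be $K_t$-free and $W\subseteq V^G$ be $\theta$-linked. Then there are
a set $A$ of at most $K$ vertices and a reduction of $G\setminus A$ that has a
near-embedding of genus at most $t^2$ and depth at most $K$, with at most $t^2$ vortices
and an $r$-nest. Moreover, whenever $|S|\le r$, the big component of $G\setminus S$
contains a vertex drawn in $O_1$.
\end{theo}

In the language of \cite{gsw}, this is obtained as follows. A $\theta$-linked set yields
a wall of order $\theta^{\Omega(1)}$ whose tangle agrees with that of $W$ \cite{tw}.
Applied to this wall, \cite[Section~15]{gsw} gives a rendition of $G\setminus A$ in which
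a subwall of any prescribed order is flat. The bounds on $|A|$ and on the depth do not
depend on that order. The reduction keeps the nodes of the rendition and the vertices of
its vortices. The outer layers of the flat subwall give the nest, and a central subwall
with more than $r$ rows and columns lies in $O_1$.

\begin{theo}\label{theo:structure}
There is a $\mu=t^{O(1)}$ such that every $K_t$-free graph has a tree-decomposition in
which each torso, after at most $\mu$ vertices are deleted, is
$(g;k_1,\ldots,k_p)$-almost embeddable for parameters satisfying \eqref{eq:main}.
\end{theo}
\begin{proof}
Call a graph \emph{good} if it is almost embeddable with such parameters. By
Proposition~\ref{prop:ltw}, good graphs lie in $\LL(\lambda)$ for some $\lambda=O(t^2)$.
In particular, their cliques have at most $\lambda+1$ vertices. Let
$r:=a(t,K)+K+\lambda+1$, $\theta:=\theta(t,r)$, and $\mu:=4\theta+3$.

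We use the usual passage from local to global structure \cite{gm16}. By induction on
$|G|$ we show that for every $W$ with $|W|\le3\theta+3$ there is a decomposition as
required in which $W$ is among the vertices deleted from the root torso. If
$|G|\le3\theta+3$, one block suffices. Otherwise enlarge $W$ to size $3\theta+3$.

We claim that there are disjoint sets $A',B$ such that $|A'|\le\theta$, the graph
$[B]^{G\setminus A'}$ is good, and every component $D$ of $G\setminus(A'\cup B)$ has
$|N(D)|\le\theta$ and is not big. If $W$ is not $\theta$-linked, take a set $A'$
witnessing this and $B:=\emptyset$.

Otherwise apply Theorem~\ref{theo:gsw}. By Lemma~\ref{lem:reduction}, the reduction has
no $K_{T,T}$ minor. Proposition~\ref{prop:shallow} gives sets $S$ and $B$, and we let
$A':=A\cup S$. Then $[B]^{G\setminus A'}$ is good. For each component $D$, the set
$N(D)\cap B$ is a clique in this graph, so $|N(D)|\le|A'|+\lambda+1\le r$. Now $D$ is a
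component of $G\setminus N(D)$ that has no vertex drawn in $O_1$. Hence $D$ is not big,
and the claim holds.

For each $D$, the set $W_D:=N(D)\cup(W\cap D)$ has at most $3\theta+2$ vertices. The same
count shows that $D\cup N(D)$ misses a vertex of $W$. So we can apply the induction
hypothesis to the graph induced by $D\cup N(D)$ and the set $W_D$. Attach the resulting
decompositions to a new root with block $A'\cup B\cup W$.

The block of the child for $D$ meets the root block exactly in $W_D$, and $W_D$ is
deleted from the torso of that child. Deleting $A'\cup W$ from the root torso leaves a
subgraph of $[B]^{G\setminus A'}$, which is good.
\end{proof}

\begin{theo}\label{theo:main}
There are $\lambda=O(t^2)$ and $\mu=t^{O(1)}$ such that every $K_t$-free graph has a
tree-decomposition over $\LL(\lambda,\mu)$. No choice of $\mu$ allows $\lambda=o(t^2)$.
\end{theo}
\begin{proof}
Combine Theorem~\ref{theo:structure} with Propositions~\ref{prop:ltw}
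and~\ref{prop:lower}.
\end{proof}

\section{Further research}
The natural next statement is that $\lambda=O(t^2)$ and $\mu=O(t^2)$ can be achieved
together. We have not been able to prove or refute it. By \cite[Section~6]{grohe} it would
imply the bound $O(t\sqrt{|G|})$ on the tree-width of $K_t$-free graphs, that is, the
separator conjecture of Alon, Seymour, and Thomas, which was proved only recently
\cite{cls,lin}.

Our method says nothing about parts of a graph that are too weakly linked for
Theorem~\ref{theo:gsw}; it simply counts their vertices towards $\mu$. A small $\mu$
therefore seems to need a proof that avoids the structure theorem, as Grohe already asked
for.

It would also be interesting to find the order of the best $\lambda$ for every excluded
minor $H$. Theorem~\ref{theo:main} gives $O(|V^H|^2)$, which is tight for cliques but not
in general.

\end{document}
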